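# Dehn Twist Relations in the Mapping Class Groups of Finite Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act freely on a surface whose quotient has large genus, and consider the Dehn twists along the curves over which the cover is trivial. We prove that the relations supported in one-holed tori and four-holed spheres present a central extension of the commutator subgroup of the equivariant mapping class group. Apart from the signature class, this extension is the universal one. For a surface with one boundary component, its kernel maps onto the reduced fourth complex bordism group of $BG$.

## §1. Introduction

Let $G$ be a finite group of order $n$, and let $\Sigma$ be a compact connected oriented surface of genus $g$ with at most one boundary component. Fix a connected unbranched regular cover $\tilde\Sigma\to\Sigma$ with deck group $G$ which is trivial over $\partial\Sigma$. Let $\Gamma=\Gamma(\Sigma)$ be the group of equivariant isotopy classes of orientation-preserving homeomorphisms of $\tilde\Sigma$ that commute with $G$ and fix the boundary pointwise. If $\partial\Sigma\ne\emptyset$, then $\Gamma$ is the stabilizer in $\mathrm{Mod}(\Sigma)$ of the holonomy $\rho:\pi_1(\Sigma)\to G$.

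For $G=1$, Gervais [Ge] deduced from the work of Hatcher and Thurston [HT] a presentation of $\Gamma$ on the set of all Dehn twists. Luo [Lu] reduced its relations to ones carried by the one-holed torus and the four-holed sphere. The problem of presenting the mapping class groups of covers goes back to Birman and Hilden [BH]; see the survey [MW]. It has been solved for special branched covers, such as the hyperelliptic and balanced superelliptic ones [BH], [GW]. Bianchi [Bi] solved the related problem for even spin structures. For unbranched covers, Sato [Sa] computed the abelianization when $G=\mathbb Z/2$, and Putman [Pu] proved homological stability for all $G$. To our knowledge, no analogue of the Gervais–Luo presentation has appeared for general $G$. We give one here.

Call a connected subset of $\Sigma$ *trivial* if the cover is trivial over it. A mapping class of a trivial subsurface $N$ lifts sheet by sheet, which gives a homomorphism $\mathrm{Mod}(N)\to\Gamma$. In particular, the Dehn twist $T_c$ along a trivial simple closed curve $c$ is an element of $\Gamma$. Let $E=E(\Sigma)$ be the subgroup generated by these twists. Define a group $\mathrm{St}=\mathrm{St}(\Sigma)$ as follows.

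*generators:* $t_c$, for each isotopy class of trivial simple closed curves $c$.

*relations:*

(I) $t_c=1$ if $c$ bounds a disc.

(II) $t_at_b=t_bt_a$ if $a$ and $b$ are disjoint.

(III) $t_at_bt_a^{-1}=t_{T_a(b)}$ if $a$ and $b$ cross exactly once.

(IV) $t_xt_yt_z=t_{d_1}t_{d_2}t_{d_3}t_{d_4}$ for each lantern relation $T_xT_yT_z=T_{d_1}T_{d_2}T_{d_3}T_{d_4}$ of a trivial four-holed sphere.

(V) $(t_at_bt_a)^4=t_d$ if $a$ and $b$ cross exactly once and $d$ bounds a regular neighborhood of $a\cup b$.

For the trivial cover, the known result reads as follows.

**Theorem** (Luo [Lu]). *For any compact oriented surface $N$, the Dehn twists along all simple closed curves and the relations* (I)–(V) *present $\mathrm{Mod}(N)$.*

Let $K=K(\Sigma)$ be the kernel of the map $\mathrm{St}\to\Gamma$, $t_c\mapsto T_c$. Homology has integer coefficients throughout.

**Theorem 1.** *For each finite group $G$ there is a number $g_0$ such that the following hold whenever $g\ge g_0$.*

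(a) *$E$ is perfect and is the commutator subgroup of $\Gamma$.*

(b) *The relation $t_at_bt_a^{-1}=t_{T_a(b)}$ follows from* (I)–(V) *for all trivial curves $a,b$. In particular $K$ is central in $\mathrm{St}$.*

(c) *$\mathrm{St}$ is the quotient of the universal central extension of $E$ by the image $Z$ of $H_2(\mathrm{Mod}(F))\cong\mathbb Z$, where $F\subset\Sigma$ is any trivial subsurface of genus $4$ with one boundary component. Thus $K\cong H_2(E)/Z$.*

We write $\natural$ for the boundary connected sum of surfaces with covers.

**Theorem 2.** *For surfaces with one boundary component and sufficiently large genus, there are surjections*
$$K(\Sigma)\longrightarrow\tilde\Omega^U_4(BG)$$
*onto reduced complex bordism, compatible with the inclusions $\Sigma\subset\Sigma\natural R$. Each element of the kernel becomes trivial in $K(\Sigma\natural R)$ for some $R$.*

*Remarks.* 1. The group $\tilde\Omega^U_4(BG)$ maps onto $H_4(G)$, since oriented $4$-manifolds are stably complex. So (I)–(V) do not present $E$ when $H_4(G)\neq0$, for example when $G=(\mathbb Z/2)^2$. The bordism group vanishes when $H_2(G)=H_4(G)=0$, for example when $G$ is cyclic.

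2. The subgroup $E$ has finite index in $\Gamma$; see the end of §3. Hence $K$ is finitely generated, and $E$ is presented by (I)–(V) together with finitely many further relations.

3. Theorem 1 is modeled on the theorem of Steinberg and Kervaire that the Steinberg group is the universal central extension of the elementary matrices [Mi, §5].

4. We do not compute $g_0$. Nor do we prove that the map in Theorem 2 is injective before the surface is enlarged.

## §2. Proof of Theorem 1

Throughout, "large" means that the genus exceeds a bound depending only on $G$. Until the last step we assume that $\Sigma$ has one boundary component.

The union of two trivial subsurfaces or graphs with connected nonempty intersection is trivial. In particular, joining two disjoint trivial sets by an arc gives a trivial set. By Luo's theorem, each trivial subsurface $N$ gives a homomorphism $\mathrm{Mod}(N)\to\mathrm{St}$. We denote its image by $M(N)$. Any relation among twists that holds in $\mathrm{Mod}(N)$ therefore holds in $\mathrm{St}$. The group $\Gamma$ acts on $\mathrm{St}$ by $f\cdot t_c=t_{f(c)}$.

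A *tethered subsurface* is a subsurface with one boundary component, together with an arc joining it to a fixed boundary interval $I$. The end of the arc may slide in $I$. Thickening the arc turns the subsurface into a boundary summand. We use three known facts.

(A) If $N$ has genus at least $2$, then $\mathrm{Mod}(N)$ is generated by twists along nonseparating curves. If the genus is at least $3$, it is perfect. Suppose $N'$ is obtained from $N$, of genus at least $2$, by attaching a band. If $b$ runs once over the band and meets $N$ in a nonseparating arc, then $\mathrm{Mod}(N)$ and $T_b$ generate $\mathrm{Mod}(N')$. See [FM, §§4.4, 5.1]. The last assertion follows from the generating system given there by a change of coordinates.

(B) In a connected surface of genus at least $2h+1$ with nonempty boundary, any two tethered subsurfaces of genus $h$ are joined by a sequence of such subsurfaces in which consecutive terms are disjoint [Pu, Theorem D].

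(C) If $F\subset N$ has genus $4$ and one boundary component, and $\partial N\ne\emptyset$, then $H_2(\mathrm{Mod}(F))\to H_2(\mathrm{Mod}(N))$ is an isomorphism of infinite cyclic groups. This is Harer stability in the range of [Bo].

The first lemma is a crude form of results of Dunfield–Thurston [DT] and Putman [Pu]. We include the proof because we need several boundary components.

**Lemma 1.** *Let $S$ be a compact connected surface with a $G$-cover, possibly disconnected.*

(a) *If $S$ has genus at least $n^2+h$, it contains a trivial subsurface of genus $h$ with one boundary component.*

(b) *If $S$ has boundary and genus at least $2(n^2+h)+1$, then any two trivial tethered subsurfaces of genus $h$ are joined by a sequence of such subsurfaces in which consecutive terms are disjoint.*

PROOF. (a) In a one-holed surface of genus $n$, choose loops $a_1,\dots,a_n$ so that every product $a_i\cdots a_j$ is simple and nonseparating. Two of the $n+1$ elements $1,\rho(a_1),\dots,\rho(a_1\cdots a_n)$ coincide, so some $a_i\cdots a_j$ is trivial.

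A one-holed surface of genus $n^2$ is a sum of $n$ such pieces. In the $i$-th piece take a trivial nonseparating curve $m_i$ and a simple loop $\ell_i$ crossing it once. Orient the $\ell_i$ so that all products $\ell_i\cdots\ell_j$ are simple. By the same count, one of these products is trivial. It crosses $m_i$ once, so we obtain a trivial one-holed torus. Repeat in the complement, and join the $h$ tori by arcs.

(b) Each of the two given subsurfaces misses a tethered subsurface of genus $n^2+h$. Join these larger subsurfaces by (B), and apply (a) inside each term of the sequence. $\square$

Let $\Sigma$ be large. We record two consequences.

First, every trivial curve lies in a trivial subsurface of genus $3$. By (A), the groups $\mathrm{St}$ and $E$ are perfect, and $\mathrm{St}$ is generated by the $t_c$ with $c$ nonseparating in a trivial one-holed torus.

Second, take two disjoint trivial tethered subsurfaces of the same genus. Together with $I$ they have a trivial neighborhood. A mapping class of this neighborhood, which we call a *swap*, carries the first to the second. Hence $E$ acts transitively on trivial tethered tori.

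Now let $m$ be a trivial nonseparating curve. Cut $\Sigma$ along $m$ and cap one copy of $m$ by a disc with center $x$. Call the result $S$. The cover extends over $S$. Let $\Lambda(S)\subset\pi_1(S,x)$ be the kernel of its holonomy.

Pushing the disc along $u\in\pi_1(S,x)$ and regluing gives $\mathrm{Push}(u)\in\mathrm{Mod}(\Sigma)$. It is well defined and multiplicative up to powers of $T_m$, which we ignore. If $u\in\Lambda(S)$, then $\mathrm{Push}(u)\in\Gamma$, and we call it a *kernel push*. For a simple loop $u$, the push is $T_{u'}T_{u''}^{-1}$, where $u'$ and $u''$ are the two sides of $u$.

**Lemma 2.** *If $\Sigma$ is large, then $\Lambda(S)$ is generated by simple loops. Hence all kernel pushes lie in $E$.*

PROOF. By Lemma 1, $S$ is obtained from a surface $S'$ of genus $n^2$ with two boundary components by adding trivial handles. There are finitely many $G$-covers of $S'$. So there is a number $r$, depending only on $G$, such that the kernel of the holonomy of $S'$ is normally generated by loops with at most $r$ double points each.

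Suppose there are at least $r$ handles. Given one of these loops, move a handle to each of its double points and let one branch pass over it, as in [Li]. This gives a trivial simple closed curve in $S$ which maps to the given loop when the handles are collapsed. These curves and the simple curves in the handles normally generate $\Lambda(S)$. Since $x$ is an interior point, pushing $x$ shows that every conjugate of a simple loop is simple. $\square$

Write $\Sigma=P\natural F$ with $F$ trivial. Let $\gamma$ be an embedded arc in $P$ with both ends on $P\cap F$, and let $F_\gamma$ be $F$ with a band attached along $\gamma$. We call $\gamma$ *trivial* if $F_\gamma$ is.

**Lemma 3.** *Let $\Sigma=P\natural F$ be large, with $F$ trivial of genus $3$, and let $m\subset F$ be nonseparating. Then $E$ is generated by the groups $\mathrm{Mod}(F_\gamma)$ with $\gamma$ trivial. It is also generated by $\mathrm{Mod}(F)$ and the kernel pushes. In particular $E$ is finitely generated.*

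PROOF. Let $A(F)$ be generated by the groups $\mathrm{Mod}(N)$ for all trivial subsurfaces $N\supset F$. Let $F'$ be a trivial tethered subsurface of genus $3$ disjoint from $F$. The swap $s$ lies in $A(F)$, so
$$A(F')=sA(F)s^{-1}=A(F).$$
By Lemma 1(b), the group $A(F)$ does not depend on $F$. Every trivial nonseparating curve misses some $F'$, so its twist lies in $A(F')$. Thus $A(F)=E$.

Each $N$ is obtained from $F$ by attaching bands and discs. By (A), $\mathrm{Mod}(N)$ is generated by the groups $\mathrm{Mod}(F_\gamma)$, where $\gamma$ runs over the cores of the bands. This proves the first assertion.

Extend a trivial arc $\gamma$ to a simple loop at $x$ by two parallel arcs in $F$. Its push is $(T_{\gamma'}T_b^{-1})^{\pm1}$, where $\gamma'$ is a boundary component of $F_\gamma$ and $b$ is a band sum of $\gamma'$ and $m$. The curve $b$ meets $F$ in a nonseparating arc. Let $B\subset\mathrm{Mod}(F_\gamma)$ be generated by $\mathrm{Mod}(F)$ and this push. By (A), $B$ and the central element $T_{\gamma'}$ generate $\mathrm{Mod}(F_\gamma)$. That group is perfect, so it equals $B$.

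With Lemma 2 this proves the second assertion. The last one follows because $\Lambda(S)$ has finite index in $\pi_1(S,x)$. $\square$

**Lemma 4.** *There are numbers $g_1$ and $k$, depending only on $G$, with the following property. Every large $\Sigma$ can be written as $P\natural F$, with $P$ of genus $g_1$ and $F$ trivial, so that $E$ is generated by the groups $\mathrm{Mod}(F_\gamma)$ for a finite set $\mathcal B$ of trivial arcs $\gamma$, any two of which cross at most $k$ times.*

PROOF. Choose $g_1\geq n^2$ so that Lemma 3 applies in genus $g_1+3$. By Lemma 1 we can write $\Sigma=P\natural F$ with $P$ of genus $g_1$ and $F$ trivial. Write $F=F_0\natural F_1$ with $F_0$ of genus $3$, and put $\Sigma_0=P\natural F_0$.

By Lemma 3, $E(\Sigma_0)$ is generated by the groups $\mathrm{Mod}((F_0)_\gamma)$ for a finite set $\mathcal B$ of trivial arcs. There are finitely many covers of $P$, and we fix one such $\mathcal B$ for each. So the crossing numbers are bounded in terms of $G$.

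Let $B\subset E(\Sigma)$ be generated by the $\mathrm{Mod}(F_\gamma)$ with $\gamma\in\mathcal B$. It contains $E(\Sigma_0)$ and $\mathrm{Mod}(F)$. Take $m\subset F_0$, and let $S_0\subset S$ be the capped surfaces coming from $\Sigma_0\subset\Sigma$. Put
$$\Lambda^*=\{u\in\Lambda(S):\mathrm{Push}(u)\in B\}.$$
This is a subgroup, and it contains $\Lambda(S_0)$ by Lemma 2.

Move the base point from $x$ to $P\cap F$ along an arc in $F_0$. Let $W$ be $F$ cut along $m$ and along this arc. Then $\pi_1(S)$ is generated by $\pi_1(P)$ and $\pi_1(W)$, and $\rho$ is trivial on $\pi_1(W)$. So $\Lambda(S)$ is generated by $\pi_1(P)\cap\Lambda(S)$ and the groups $u\,\pi_1(W)\,u^{-1}$ with $u\in\pi_1(P)$.

The first of these lies in $\Lambda(S_0)$. So does $uyu^{-1}$, where $y$ is a nonseparating simple loop in $W\cap F_0$. The group $\mathrm{Mod}(W)$ maps into $B$, so it preserves $\Lambda^*$. It fixes $u$, and the orbit of $y$ under it generates $\pi_1(W)$. Hence $\Lambda^*=\Lambda(S)$. By Lemma 3, applied to $F_0\subset\Sigma$, we get $B=E(\Sigma)$. $\square$

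The next lemma derives conjugation relations from (I)–(V). Each step uses two spare handles to remove one crossing.

**Lemma 5.** *Let $a$ and $b$ be trivial curves crossing in $j$ points. Suppose $F'$ is a trivial one-holed subsurface of genus at least $2j$ which misses $b$ and meets $a$ in a single nonseparating arc. Then $t_at_bt_a^{-1}=t_{T_a(b)}$ in $\mathrm{St}$.*

PROOF. Let $\theta$ be the automorphism $w\mapsto t_a^{-1}(T_a\cdot w)\,t_a$ of $\mathrm{St}$. We must show that $\theta$ fixes $t_b$. For $j\le1$ this is (II) or (III). For $j\geq2$ we use induction.

All nonseparating arcs in $F'$ are equivalent under homeomorphisms. So we can find disjoint one-holed subsurfaces $F_1,F_2\subset F'$, of genera $2$ and $2j-2$, such that $a$ runs first through $F_2$ and then through $F_1$, meeting each in one nonseparating arc. Since $F_1\cup a$ has a trivial neighborhood, $\theta$ fixes $M(F_1)$ pointwise.

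Let $\eta$ be the subarc of $a$ from its exit from $F_1$ to its next crossing $p$ with $b$. Attach to $F_1$ a band which runs along one side of $\eta$, then along $b-\{p\}$, and then back along the other side of $\eta$. The resulting subsurface $N$ is trivial, and $b$ is isotopic to one of its boundary components.

Since $F_1-a$ is connected, we can close up the core of the band by an arc in $F_1-a$. Call the resulting curve $b'$. The closing arc joins the two sides of $a$, so it is nonseparating in $F_1$.

The curve $b'$ is trivial, misses $F_2$, and crosses $a$ in $j-1$ points. By induction $\theta$ fixes $t_{b'}$. By (A), $M(F_1)$ and $t_{b'}$ generate $M(N)$, which contains $t_b$. $\square$

We now prove part (b). Take $P,F,\mathcal B,k$ from Lemma 4, with $g$ so large that $F$ has genus greater than $2(k+4)$. Let $H\subset\mathrm{St}$ be generated by the groups $M(F_\gamma)$ with $\gamma\in\mathcal B$. By Lemma 4, $H$ maps onto $E$.

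Call $w\in H$ *good* if its image $\bar w\in E$ satisfies $\bar w\cdot h=whw^{-1}$ for all $h\in H$. The good elements form a subgroup. Elements of $M(F)$ are good, because $F$ lies in every $F_\gamma$.

Regard $F$ as a disc with two summands $F_a$ and $F_b$ attached, where $F_a$ has genus $2(k+4)$ and $F_b$ has positive genus. Close up each $\gamma\in\mathcal B$ in two ways, using two straight strands across the disc:

- $a_\gamma$ misses $F_b$ and meets $F_a$ in one nonseparating arc;
- $b_\gamma$ misses $F_a$ and meets $F_b$ in one nonseparating arc.

By (A), $H$ is generated by $M(F)$ and the $t_{a_\gamma}$, and also by $M(F)$ and the $t_{b_\gamma}$.

Fix $\gamma\in\mathcal B$. The action of $T_{a_\gamma}$ agrees with conjugation by $t_{a_\gamma}$ on $M(F)$, since $F$ and $a_\gamma$ both lie in $F_\gamma$. For each $\delta\in\mathcal B$, the curves $a_\gamma$ and $b_\delta$ cross at most $k+4$ times. So the two also agree on $t_{b_\delta}$, by Lemma 5 with $F'=F_a$. Thus $t_{a_\gamma}$ is good, and all of $H$ is good.

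It follows that $H$ is invariant under $E$. It contains $M(Y)$ for a trivial torus $Y\subset F$. By transitivity it contains $M(Y)$ for every trivial one-holed torus $Y$. These groups generate $\mathrm{St}$, so $H=\mathrm{St}$. Every element of $\mathrm{St}$ is therefore good, which is (b).

For part (a) we need one more lemma. Call a one-holed surface with a $G$-cover *bounding* if it is a sum of one-holed tori, each containing a trivial nonseparating curve. Let $Y$ be a one-holed surface with a cover that is trivial over $\partial Y$, and let $\bar Y$ be its mirror image. Then $Y\natural\bar Y$ is bounding, because its cover extends over the handlebody $Y\times[0,1]$.

**Lemma 6.** *Let $P$ be large with connected cover, and let $R$ be bounding. Then $P\natural R$ is isomorphic, as a surface with a cover, to the sum of $P$ and a trivial surface. Moreover $\Gamma(P)$ maps onto $\Gamma(P\natural R)/E(P\natural R)$.*

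PROOF. By induction we may assume that $R$ is a torus, with a trivial curve $m$ and a dual loop $\ell$. Let $R_1$ be the same torus with the trivial cover. Since $E$ is transitive on trivial tethered tori, $\Gamma(P)$ maps onto $\Gamma(P\natural R_1)/E$.

Since $\rho(\pi_1P)=G$, there is a loop $u$ in $P$ such that $\sigma=\mathrm{Push}(u)$ changes the holonomy of $\ell$ to $1$. The holonomy on $P$ is unchanged because $m$ is trivial. So $\sigma$ is an isomorphism $P\natural R\to P\natural R_1$.

For $f\in\Gamma(P)$ we have
$$\sigma f\sigma^{-1}f^{-1}=\mathrm{Push}(u)\,\mathrm{Push}(f(u))^{-1}.$$
This is a kernel push, so it lies in $E$ by Lemma 2. Hence the isomorphism $\Gamma(P\natural R)/E\to\Gamma(P\natural R_1)/E$ induced by $\sigma$ commutes with the two maps from $\Gamma(P)$. $\square$

By Lemmas 1 and 6, every sufficiently large $\Sigma$ is isomorphic to $P\natural P\natural\bar P\natural F$, with $P$ large and $F$ trivial. The first copy of $\Gamma(P)$ maps onto $\Gamma/E$. The second copy commutes with the first, so its image is central.

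The half twist exchanging the two copies of $P$ lies in $\Gamma$, because the cover is trivial over $\partial P$. So the image of the first copy is central too, and $\Gamma/E$ is abelian. Since $E$ is perfect, (a) follows.

Next let $\Sigma$ be closed, and let $\Sigma^\circ$ be the complement of an open disc. Since $\tilde\Sigma$ is connected, $\Gamma(\Sigma^\circ)\to\Gamma(\Sigma)$ is onto. Any two curves can be moved off the disc, and the relations (I)–(V) of $\Sigma^\circ$ are relations of $\Sigma$. So (a) and (b) pass from $\Sigma^\circ$ to $\Sigma$. Also $\mathrm{St}(\Sigma)$ is perfect, being a quotient of $\mathrm{St}(\Sigma^\circ)$.

It remains to prove (c), for $\Sigma$ closed or not. By (C), two disjoint choices of $F$ give the same subgroup $Z\subset H_2(E)$. By Lemma 1(b), applied after removing a disc if $\Sigma$ is closed, all choices do.

Let $U$ be the universal central extension of $E$ modulo $Z$. Since $\mathrm{St}$ is a central extension of $E$ which splits over $\mathrm{Mod}(F)$, there is a homomorphism $U\to\mathrm{St}$ over $E$. We construct one in the other direction.

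Let $N$ be a trivial subsurface with boundary and of genus at least $4$. The group $\mathrm{Mod}(N)$ is perfect, and by (C) its second homology maps into $Z$. So $\mathrm{Mod}(N)\to E$ has a unique lift to $U$. By uniqueness, these lifts are compatible with inclusions.

Call a side of a trivial curve $c$ *wide* if the adjacent component of $\Sigma-c$ has genus at least $2(n^2+4)+1$. On a wide side choose a trivial subsurface $F$ of genus $4$ tethered to $c$. Let $\tau_c\in U$ be the lift of $T_c$ given by a neighborhood of $c$, $F$ and the tether. Two disjoint choices lie in a common trivial subsurface, so they give the same element. By Lemma 1(b), $\tau_c$ is independent of all choices, including the side.

The curves in any one of the relations (I)–(V) lie in a trivial subsurface $N_0$ of genus at most $1$ with at most four boundary components. Some component of $\Sigma-N_0$ has large genus. Choose a trivial $F$ of genus $4$ there, and join it to $N_0$ to form a trivial subsurface $N$. The lift of $\mathrm{Mod}(N)$ sends $T_c$ to $\tau_c$ for each $c\subset N_0$. So the $\tau_c$ satisfy the relation.

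We obtain a homomorphism $\mathrm{St}\to U$ over $E$. An endomorphism of a perfect central extension which covers the identity is the identity. So the two homomorphisms are mutually inverse, and the proof of Theorem 1 is complete.

## §3. Proof of Theorem 2

Let $\mathcal M$ be the topological monoid, under $\natural$, of connected oriented surfaces with one boundary component and a map to $BG$ that is constant on the boundary. Its components are the classifying spaces of the groups $\Gamma(Y)$, where now the cover of $Y$ may be disconnected. Put $X=\Omega^\infty(MTSO(2)\wedge BG_+)$, and let $X_0$ be its identity component. We use two results.

- The monoid $\mathcal M$ is homotopy commutative, and $\Omega B\mathcal M\simeq X$ ([GR], together with [GMTW]).
- Suppose $R_1,R_2,\dots\in\mathcal M$ is a sequence such that every class in $\pi_0\mathcal M$ divides infinitely many $R_i$. Then the map to $\Omega B\mathcal M$ from the telescope of multiplications by the $R_i$ is acyclic [Ra].

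Let $\Sigma$ be large. Since $E$ is perfect and $\pi_1(X_0)$ is abelian, the map $BE\to X_0$ lifts to the universal cover. The Hurewicz theorem then gives a homomorphism
$$H_2(E)\to\pi_2(X)=\pi_2(MTSO(2))\oplus\pi_2(MTSO(2)\wedge BG).\tag{1}$$
It does not depend on the lift, because $X_0$ is an $H$-space. It is compatible with $\natural$.

Choose a sequence $R_i=Y_i\natural\bar Y_i$ in which each class in $\pi_0\mathcal M$ occurs infinitely often as $Y_i$. Let $\Gamma_\infty$ and $E_\infty$ be the direct limits of $\Gamma$ and $E$ for the surfaces $\Sigma\natural R_1\natural\cdots\natural R_i$. Then $B\Gamma_\infty\to X_0$ is acyclic.

By Theorem 1(a), $E_\infty$ is the commutator subgroup of $\Gamma_\infty$. So $BE_\infty$ is the pullback of the universal cover of $X_0$, and (1) becomes an isomorphism in the limit. The case $G=1$ of this argument, together with (C), shows that $Z$ maps onto the first summand. By Theorem 1(c) we obtain homomorphisms
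$$K(\Sigma)\to\pi_2(MTSO(2)\wedge BG)\tag{2}$$
which induce an isomorphism in the limit. This proves the assertion about their kernels.

The natural map $MTSO(2)\to\Sigma^{-2}MU$ is an isomorphism on $\pi_i$ for $i\le1$. Indeed, on both sides the groups in degrees $-2,-1,0,1$ are $\mathbb Z,0,\mathbb Z,0$, generated by the point and the sphere. Since $BG$ is connected, $\pi_2$ of the smash product with $BG$ depends only on the truncation to these degrees. So the target of (2) is $\tilde\Omega^U_4(BG)$.

This group is finite, so (2) is onto for some fixed surface $Y$. By Lemmas 1 and 6, every sufficiently large $\Sigma$ has $Y\natural\bar Y$, and hence $Y$, as a summand. Thus (2) is onto for $\Sigma$, and Theorem 2 follows.

Finally we justify Remark 2. Adding a trivial handle induces an isomorphism on $H_1(\Gamma)$ when $g\ge3n+4$ [Pu, Theorem C]. By the proof of Lemma 6, so does adding any bounding surface when $g$ is large. Therefore $\Gamma/E\cong H_1(\Gamma_\infty)\cong\pi_1(X)$. This group is finite, since $\pi_1(MTSO(2))=0$ and $G$ is finite. The closed case follows from the surjection $\Gamma(\Sigma^\circ)\to\Gamma(\Sigma)$. Hence $E$ is finitely presented, and $H_2(E)$ is finitely generated.

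## Reference

[Bi] Bianchi, F.: A presentation of the even spin mapping class group. arXiv:2601.00420.

[BH] Birman, J., Hilden, H.: On the mapping class groups of closed surfaces as covering spaces. Ann. of Math. Stud. 66 (1971), 81–115.

[Bo] Boldsen, S.: Improved homological stability for the mapping class group with integral or twisted coefficients. Math. Z. 270 (2012), 297–329.

[DT] Dunfield, N., Thurston, W.: Finite covers of random 3-manifolds. Invent. Math. 166 (2006), 457–521.

[FM] Farb, B., Margalit, D.: A primer on mapping class groups. Princeton Univ. Press, 2012.

[GMTW] Galatius, S., Madsen, I., Tillmann, U., Weiss, M.: The homotopy type of the cobordism category. Acta Math. 202 (2009), 195–239.

[GR] Galatius, S., Randal-Williams, O.: Monoids of moduli spaces of manifolds. Geom. Topol. 14 (2010), 1243–1302.

[Ge] Gervais, S.: Presentation and central extensions of mapping class groups. Trans. Amer. Math. Soc. 348 (1996), 3097–3132.

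[GW] Ghaswala, T., Winarski, R.: The liftable mapping class group of balanced superelliptic covers. New York J. Math. 23 (2017), 133–164.

[HT] Hatcher, A., Thurston, W.: A presentation for the mapping class group of a closed orientable surface. Topology 19 (1980), 221–237.

[Li] Livingston, C.: Stabilizing surface symmetries. Michigan Math. J. 32 (1985), 249–255.

[Lu] Luo, F.: A presentation of the mapping class groups. Math. Res. Lett. 4 (1997), 735–739.

[MW] Margalit, D., Winarski, R.: Braid groups and mapping class groups: the Birman–Hilden theory. Bull. London Math. Soc. 53 (2021), 643–659.

[Mi] Milnor, J.: Introduction to algebraic K-theory. Ann. of Math. Stud. 72, Princeton Univ. Press, 1971.

[Pu] Putman, A.: Partial Torelli groups and homological stability. Algebr. Geom. Topol. 23 (2023), 3417–3496.

[Ra] Randal-Williams, O.: "Group-completion", local coefficient systems and perfection. Q. J. Math. 64 (2013), 795–803.

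[Sa] Sato, M.: The abelianization of a symmetric mapping class group. Math. Proc. Cambridge Philos. Soc. 147 (2009), 369–388.
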